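# The exact range of bilinear Coifman–Meyer multipliers at the bmo endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of bilinear Coifman–Meyer multipliers on $L^p\times X_w$, $1<p<\infty$, and on $H^1\times X_w$, where $X_w$ runs over a scale of spaces between $L^\infty$ and $\mathrm{bmo}$. The target spaces are explicit and cannot be reduced. They are strictly smaller than the potential spaces of logarithmic smoothness used so far, and the symbol needs only Sobolev regularity of order $s>n/2$ in each variable. As applications, we sharpen an endpoint Kato–Ponce inequality and prove that, in every dimension, each element of $L^1+H^{\log}$ is a single product of an $H^1$ function and a $\mathrm{BMO}$ function.

## 1. Introduction

This paper concerns the operators
$$T_\sigma(f,g)(x)=(2\pi)^{-2n}\iint\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta \tag{1.1}$$
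when the second argument is allowed to be unbounded. The classical hypothesis on the symbol is
$$|\partial_\xi^\alpha\partial_\eta^\beta\sigma(\xi,\eta)|\lesssim(|\xi|+|\eta|)^{-|\alpha|-|\beta|}. \tag{1.2}$$
Under it, $T_\sigma$ maps $L^p\times L^\infty$ into $L^p$ for $1<p<\infty$, and $H^1\times L^\infty$ into $L^1$; see R. Coifman and Y. Meyer [CM] and L. Grafakos and R. Torres [GT]. A. Miyachi and N. Tomita [MT] found the minimal Sobolev regularity for these estimates.

S. Arias and S. Rodríguez-López [AR1] replaced $L^\infty$ by the spaces $X_w$ of [RS], which include $\mathrm{bmo}$. Assuming (1.2) up to order $4n+1$, they obtained the targets $J_{\mathrm w}(L^p)$ and $L^1+J_{\mathrm w}(H^1)$, which express a logarithmic loss of smoothness. Their later work [AR2] treats pseudodifferential operators, with targets of the same kind.

More is known for the product, that is, for $\sigma\equiv1$, when $p=1$. Following A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister [BIJZ], A. Bonami, S. Grellier and L. D. Ky [BGK] proved that products of $H^1$ and $\mathrm{BMO}$ functions lie in $L^1+H^{\log}$. Y. Zhang, D. Yang and W. Yuan [ZYY] obtained the target $L^1+H^\Phi_*$ for $H^1\times\mathrm{bmo}$; see also [CKY].

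Such decompositions are known to be optimal in a dual sense [BGK, ZYY, O], and [ZYY] asks about optimality in the sense of inclusion. The surjectivity of the product was asked about in [BIJZ]. For $n=1$, real elements of $H^{\log}$ are sums of two products [BK]. For $n\ge2$, A. Bonami, J. Feuto, S. Grellier and L. D. Ky [BFGK] gave a weak answer, with infinite sums of products.

We identify the best possible targets for every $w$ and every $1\le p<\infty$. To a function $u$ we attach an explicit function $\omega_u\geq1$, and we let $Y^p_w$ be the space defined by $u/\omega_u\in L^p$. We write $\mathcal H_w$ for the Hardy space built on $Y^1_w$. Theorem 3.2 shows that
$$T_\sigma:L^p\times X_w\to Y^p_w\quad(1<p<\infty),\qquad T_\sigma:H^1\times X_w\to L^1+\mathcal H_w$$
under the regularity assumption of [MT], for which $n+1$ derivatives suffice. The first map is onto whenever $|\sigma(\xi,0)|$ is bounded below, and the second is onto for $\sigma\equiv1$. Whenever $X_w\neq L^\infty$, both targets are strictly smaller than those of [AR1]. The method also gives the surjectivity of the product from $H^1\times\mathrm{BMO}$ onto $L^1+H^{\log}$.

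Section 2 collects the tools and introduces the target spaces. The main theorem is stated in Section 3. Section 4 reduces $T_\sigma$ to a paraproduct and finds the range of the latter, and Section 5 completes the proof. Applications are in Section 6, and a lemma on Sobolev spaces is proved in the Appendix.

## 2. Preliminaries

### 2.1. Generalities

All spaces are over $\mathbb R^n$, and $H^p=L^p$ for $p>1$. Unless otherwise stated, implicit constants may depend on $n$, $p$, the symbol and the weight. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $g_B$ for the mean of $g$ on $B$, and $r_B$ for the radius of a ball $B$.

We denote by $M$ the centred Hardy–Littlewood operator and by $\mathcal M$ the grand maximal operator of a fixed large order. The Riesz transforms $R_k$ have symbols $r_k(\xi)=-i\xi_k/|\xi|$. The classical facts on $H^1$, $\mathrm{BMO}$ and $A_q$ weights that we use are in [St].

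An *atom* on $B$ is a function $a$ supported in $B$, with $\int a=0$ and $|a|\le|B|^{-1}$. It satisfies
$$\|\mathcal Ma\|_1\lesssim1,\qquad\int|g-g_B|\,\big(|a|+\mathcal Ma+|R_ka|\big)\lesssim\|g\|_{\mathrm{BMO}}.\tag{2.1}$$

Elements of $\mathrm{BMO}$ are functions, not classes, and we put $\|g\|_{\mathrm{BMO}^+}=\|g\|_{\mathrm{BMO}}+\int_{[0,1]^n}|g|$. For $f\in H^1$, the product $f\times g$ is the distribution $\varphi\mapsto\langle\varphi g,f\rangle$ [BIJZ]. It equals $fg$ whenever $fg\in L^1$. For $f\in L^p$ with $p>1$, $f\times g$ means $fg$. In both cases the product is continuous from $H^p\times\mathrm{BMO}^+$ to $\mathcal S'$.

We need the weighted atomic decomposition ([ST, Chapter VIII]; see also [Ky]). If $\rho\in A_2$ and $\mathcal MF\in L^1(\rho)$, then $F=\sum\lambda_jA_j$ in $\mathcal S'$, where $A_j$ has mean zero, is supported in a ball $B_j$ and is bounded by $\rho(B_j)^{-1}$. Moreover $\sum|\lambda_j|\le C\|\mathcal MF\|_{L^1(\rho)}$, with $C$ depending only on $n$ and $[\rho]_{A_2}$.

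**Lemma 2.1.** *Let $G\ge1$, $\|G\|_{\mathrm{BMO}}\le K$ and $\mathcal MF/G\in L^1$. Then $F=\sum\lambda_jG_{B_j}a_j$ in $\mathcal S'$, with atoms $a_j$ on $B_j$ and $\sum|\lambda_j|\le C_K\|\mathcal MF/G\|_1$.*

*Proof.* Since $G_B/G\le1+|G-G_B|$, the weight $\rho=1/G$ has $[\rho]_{A_2}\le1+K$. By Jensen's inequality, $\rho(B)^{-1}\le G_B/|B|$. ∎

Fix $\Psi\in C_c^\infty(\mathbb R^{2n}\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\Psi(2^{-j}\cdot)=1$ off the origin, and set
$$\|F\|_{W^{(s,s)}}=\|\langle y\rangle^s\langle z\rangle^s\check F(y,z)\|_{L^2(\mathbb R^{2n})},\qquad\|\sigma\|_{(s)}=\sup_j\|\sigma(2^j\cdot)\Psi\|_{W^{(s,s)}}.$$
Multiplication by a $C_c^\infty$ function is bounded on $W^{(s,s)}$. Throughout, $s>n/2$, so that $\sigma$ is continuous off the origin when $\|\sigma\|_{(s)}<\infty$. Condition (1.2) for $|\alpha|+|\beta|\le n+1$ gives $\|\sigma\|_{((n+1)/2)}<\infty$.

**Theorem 2.2** ([MT, Theorem 1.1]). *For $s>n/2$, $1\le p<\infty$ and Schwartz functions $f\in H^p$ and $g$,*
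$$\|T_\sigma(f,g)\|_p\lesssim\|\sigma\|_{(s)}\|f\|_{H^p}\|g\|_\infty .$$

Let $\mathcal D$ consist of the integrable functions whose spectrum is compact and omits the origin. It is dense in $H^p$. Theorem 2.2 extends to $f\in\mathcal D$, as one sees by multiplying $f$ by $\varphi(\delta\,\cdot)$, with $\widehat\varphi\in C_c^\infty$, $\varphi(0)=1$ and $\delta\to0$.

We now define $T_\sigma(f,g)$ for $f\in\mathcal D$ and $g\in\mathrm{BMO}$. Let $\sigma^N=\sigma\sum_{|j|\le N}\Psi(2^{-j}\cdot)$, and let $K^N$ be its kernel. For $h\in\mathcal S$ put
$$\langle T_{\sigma^N}(f,g),h\rangle=\int gU,\qquad U(z)=\iint K^N(x-y,x-z)f(y)h(x)\,dy\,dx.\tag{2.2}$$
The integral converges because $\langle z\rangle^sU$ and $\langle z\rangle^{-s}g$ are in $L^2$.

The $j$-th piece of the symbol contributes nothing when $j$ is very negative. For large $j$ it involves only the frequencies of $g$ and $h$ of size about $2^j$, so it contributes $O(2^{-j}\|f\|_\infty\|g\|_{\mathrm{BMO}})$. Hence $T_\sigma(f,g)=\lim_NT_{\sigma^N}(f,g)$ exists in $\mathcal S'$. This agrees with (1.1) for $g\in\mathcal S$, and $T_1(f,g)=fg$. Proposition 4.2 will extend $T_\sigma$ continuously to all $f\in H^p$.

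### 2.2. Weights

A *weight* is any non-increasing function $w:(0,\infty)\to[1,\infty)$ with $w=1$ on $[1,\infty)$. The Banach space $X_w$ is given by the norm
$$\|g\|_{X_w}=\|g\|_{\mathrm{BMO}}+\sup_B\frac{|g|_B}{w(r_B)}.$$
This is equivalent to the norm of [RS, AR1], since smooth and rough averages at the same scale differ by $O(\|g\|_{\mathrm{BMO}})$. For bounded $w$ one has $X_w=L^\infty$. For $w_1(t)=1+\log_+(1/t)$ one has $X_{w_1}=\mathrm{bmo}$.

A weight is *admissible* if $w(2^{-2j})\lesssim w(2^{-j})$ for $j\geq 0$. Up to equivalence, these are the weights in the main theorem of [AR1]. Such a weight has a regularisation $\mathrm w(\xi)=\sum_{j\geq0}w(2^{-j})\varphi_j(\xi)$, where $(\varphi_j)$ is a dyadic resolution of unity. By [AR1, §2], for some $b\ge0$,
$$w(tr)\lesssim(1+\log_+(1/t))^b\,w(r),\qquad|\partial^\alpha(1/\mathrm w)(\xi)|\lesssim\frac{\langle\xi\rangle^{-|\alpha|}}{w(1/\langle\xi\rangle)}.\tag{2.3}$$
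The potential space $J_{\mathrm w}(H^p)$ has norm $\|\mathrm w^{-1}(D)F\|_{H^p}$. We need admissibility only for comparisons with this space.

### 2.3. The target spaces

**Definition 2.3.** Suppose that $v=|u|^{1/2}$ is locally integrable. Set
$$\omega_u(x)=\inf_{t>0}\Big\{w(t)+\log_+\frac{v(x)}{v_{B(x,t)}}\Big\},$$
with the convention $0/0=0$. For $1\le p<\infty$, the spaces $Y^p_w$ and $\mathcal H_w\subset\mathcal S'$ are defined by the finiteness of
$$\|u\|_{Y^p_w}=\|u/\omega_u\|_p,\qquad\|F\|_{\mathcal H_w}=\|\mathcal MF\|_{Y^1_w}.$$

Clearly $L^p\subset Y_w^p$. If $w$ is bounded, then $1\le\omega_u\le\sup w$ almost everywhere, so $Y^p_w=L^p$ and $\mathcal H_w=H^1$.

The next result says that $\omega_u$ is, up to constants, the most efficient divisor of $u$ that $X_w$ can supply. Part (i) elaborates on the theorem of R. Coifman and R. Rochberg that $\log Mv\in\mathrm{BMO}$ [CR]. Part (ii) uses exponential weights, as in [CRW].

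**Proposition 2.4.** *Let $1\le p<\infty$.*

*(i) If $u\in Y^p_w$, there is $G\ge1$ with $\|G\|_{X_w}\le C_n$ and $\|u/G\|_p\le\|u\|_{Y^p_w}$.*

*(ii) If $G\ge1$ and $\|G\|_{X_w}\le K$, then $\|u\|_{Y^p_w}\le C_K\|u/G\|_p$ for every measurable $u$.*

*Proof.* (i) Assume $u\ne0$, and let $M_tv(x)=\sup_{t'\ge t}v_{B(x,t')}>0$. Then
$$M_tv(x)\le2^nM_tv(x')\quad\text{if }|x-x'|\le t.\tag{2.4}$$
If $M_1v$ were infinite at one point, it would be infinite everywhere. This would force $\omega_u=1$ and $v\in L^{2p}$, a contradiction. So every $M_tv$ is finite. Define
$$G(x)=\inf_{t>0}\Big\{w(t)+\log\frac{Mv(x)}{M_tv(x)}\Big\}.$$
Since $w$ is non-increasing and $v\le Mv$, we have $G\ge\omega_u\geq1$ almost everywhere.

Fix $B=B(x_0,r)$ and put $\lambda=\log(Mv/M_rv)\ge0$. On $B$ we have $Mv\le\max\{M_rv,M(v1_{2B})\}$, and also $v_{2B}\le M_rv(x_0)$. By (2.4) and the weak type $(1,1)$ of $M$,
$$|\{x\in B:\lambda(x)>\tau\}|\le Ce^{-\tau}|B|.$$
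Thus $\lambda_B\le C$. Let
$$c=\inf_{t\ge r}\Big\{w(t)+\log\frac{M_rv(x_0)}{M_tv(x_0)}\Big\}\le w(r).$$
For $x\in B$, (2.4) shows that the infimum over $t\ge r$ in the definition of $G(x)$ is $c+\lambda(x)+O(1)$. The infimum over $t<r$ is at least $w(r)\ge c$. Therefore
$$c-C\le G\le c+\lambda+C\quad\text{on }B.$$
So $G$ has mean oscillation at most $C$ on $B$, and $G_B\le w(r)+C$.

(ii) Let $h=|u|/G\in L^p$. By the John–Nirenberg inequality, we can fix $\varepsilon=\varepsilon(n,p,K)>0$ so small that $e^{\varepsilon pG}\in A_{4p/3}$, with controlled constant, and
$$\Big(\frac1{|B|}\int_B(Ge^{\varepsilon G})^{3/2}\Big)^{2/3}\lesssim G_Be^{\varepsilon G_B}\quad\text{for all balls }B.$$
For the last bound, use $G\le G_B(1+|G-G_B|)$. Put $H=M\big((he^{-\varepsilon G})^{3/4}\big)^{4/3}$. We claim that
$$|u|/\omega_u\lesssim h+e^{\varepsilon G}H.\tag{2.5}$$

Fix $x$ and $B=B(x,t)$. Let $d=w(t)+\log_+(v(x)/v_B)$ and $A=\max\{2K,4/\varepsilon\}$. If $G(x)\le Ad$, then $|u(x)|/d\le Ah(x)$. Otherwise,
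$$G_B\le Kd\le G(x)/2,\qquad|u(x)|\le v_B^2e^{2d}\le v_B^2e^{\varepsilon G(x)/2}.$$
Apply Hölder's inequality with exponents $3$ and $3/2$ to $v=(Ge^{\varepsilon G})^{1/2}(he^{-\varepsilon G})^{1/2}$. It gives
$$v_B^2\lesssim G_Be^{\varepsilon G_B}H(x)\le Kd\,e^{\varepsilon G(x)/2}H(x).$$
Hence $|u(x)|/d\lesssim e^{\varepsilon G(x)}H(x)$, and taking the supremum over $t$ proves (2.5). Finally, Muckenhoupt's theorem on $L^{4p/3}(e^{\varepsilon pG})$ yields $\|e^{\varepsilon G}H\|_p\lesssim\|h\|_p$. ∎

By adding the functions $G$ attached to two summands, we see that $Y^p_w$ and $\mathcal H_w$ are quasi-normed vector spaces.

For $\mathrm{bmo}$ they take a familiar form. Let $\Phi_p(t)=(t/\log(e+t))^p$ and $Q_k=k+[0,1)^n$.

**Proposition 2.5.** *With Luxemburg quasi-norms on the right,*
$$\|u\|_{Y^p_{w_1}}^p\approx\sum_{k\in\mathbb Z^n}\|u\|^p_{L^{\Phi_p}(Q_k)}.$$
*In particular, $\mathcal H_{w_1}$ is the space $H^\Phi_*$ used in [ZYY].*

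*Proof.* Let $|u|=hG$, with $G$ as in Proposition 2.4(i). For $a\geq0$ and $t\ge1$ we have
$$\frac{at}{\log(e+at)}\le C_\varepsilon(a+e^{\varepsilon t}),$$
as is seen by comparing $a$ with $e^{\varepsilon t/2}$. For small $\varepsilon$, the integrals $\int_{Q_k}e^{\varepsilon pG}$ are bounded. It follows that $\|u\|_{L^{\Phi_p}(Q_k)}\lesssim\|h\|_{L^p(Q_k)}$.

Conversely, let $\lambda_k=\|u\|_{L^{\Phi_p}(Q_k)}$ and $V=\sum_{\lambda_k\ne0}1_{Q_k}|u|/\lambda_k$. Then $\int_{Q_k}V^{1/2}\lesssim1$. By [CR] and the weak type $(1,1)$ of $M$, the function $G=\log(e+M(V^{1/2}))$ has $\|G\|_{\mathrm{bmo}}\lesssim1$. Since $2G\ge\log(e+V)$, we get $\|u/G\|_{L^p(Q_k)}\le2\lambda_k$. Now apply Proposition 2.4(ii). ∎

## 3. Main results

We first recall the result to be improved.

**Theorem 3.1** ([AR1, Theorem 3.2 and Remark 3.4]). *Let $w$ be admissible, and let $\sigma$ satisfy (1.2) up to order $4n+1$. Then $T_\sigma:L^p\times X_w\to J_{\mathrm w}(L^p)$ is bounded for $1<p<\infty$. Also, $\sigma$ is a sum of two symbols whose operators are bounded from $H^1\times X_w$ to $L^1$ and to $J_{\mathrm w}(H^1)$, respectively.*

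Fix a function $\chi(\xi,\eta)$, homogeneous of degree zero and smooth off the origin, which equals $1$ for $|\eta|\le|\xi|/8$ and $0$ for $|\eta|\ge|\xi|/4$. Given $\sigma$, put
$$m(\xi)=\sigma(\xi,0),\qquad\sigma_b=m(\xi)\chi(\xi,\eta),\qquad\sigma_g=\sigma-\sigma_b.$$

**Theorem 3.2.** *Let $w$ be any weight, let $\|\sigma\|_{(s)}<\infty$ for some $s>n/2$, and let $1<p<\infty$.*

*(i) For $f\in L^p$ and $g\in X_w$,*
$$\|T_\sigma(f,g)\|_{Y^p_w}\lesssim\|f\|_p\|g\|_{X_w}.$$

*(ii) For $f\in H^1$ and $g\in X_w$,*
$$\|T_{\sigma_g}(f,g)\|_1\lesssim\|f\|_{H^1}\|g\|_{\mathrm{BMO}},\qquad\|T_{\sigma_b}(f,g)\|_{\mathcal H_w}\lesssim\|f\|_{H^1}\|g\|_{X_w}.$$

*(iii) Suppose that $\inf|m|>0$. Every $u\in Y^p_w$ equals $T_\sigma(f,g)$ for some $f,g$ with $\|f\|_p\|g\|_{X_w}\lesssim\|u\|_{Y^p_w}$. Every $F\in\mathcal H_w$ equals $T_{\sigma_b}(f,g)$ for some $f,g$ with $\|f\|_{H^1}\|g\|_{X_w}\lesssim\|F\|_{\mathcal H_w}$.*

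*(iv) Every $F\in L^1+\mathcal H_w$ equals $f\times g$ for some $f,g$ with $\|f\|_{H^1}\|g\|_{X_w}\lesssim\|F\|_{L^1+\mathcal H_w}$.*

*(v) If $w$ is admissible and unbounded, there are continuous and strict inclusions*
$$Y^p_w\subsetneq J_{\mathrm w}(L^p),\qquad\mathcal H_w\subsetneq J_{\mathrm w}(H^1),\qquad L^1+\mathcal H_w\subsetneq L^1+J_{\mathrm w}(H^1).$$

**Remark 3.3.** By (iii) and (iv), any quasi-normed space that serves as a target for all Coifman–Meyer multipliers contains ours continuously. The case $w\equiv1$ contains Theorem 2.2, where the threshold $n/2$ cannot be lowered [MT].

Proposition 2.5 gives the following special case.

**Corollary 3.4.** *For $\sigma$ and $p$ as above,*
$$\Big(\sum_k\|T_\sigma(f,g)\|^p_{L^{\Phi_p}(Q_k)}\Big)^{1/p}\lesssim\|f\|_p\|g\|_{\mathrm{bmo}},$$
*and $T_\sigma:H^1\times\mathrm{bmo}\to L^1+H^\Phi_*$ is bounded. For $\sigma\equiv1$, both targets are exactly the sets of values of the operator.*

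The boundedness on $H^1\times\mathrm{bmo}$ for $\sigma\equiv1$ is the result of [ZYY] mentioned above.

## 4. Boundedness of paraproducts

We begin with symbols that vanish at $\eta=0$. For smooth symbols, estimates of this kind go back to Coifman and Meyer. With limited smoothness, A. Miyachi, N. Shida and N. Tomita [MST, §5] treat $p=2$ by multiplying the symbol by homogeneous functions, and we use the same device.

**Lemma 4.1.** *If $\|\tau\|_{(s)}<\infty$ and $\tau(\xi,0)\equiv0$, then for $1\le p<\infty$, $f\in\mathcal D$ and $g\in\mathrm{BMO}$,*
$$\|T_\tau(f,g)\|_p\lesssim\|\tau\|_{(s)}\|f\|_{H^p}\|g\|_{\mathrm{BMO}}.$$

*Proof.* Normalise $\|\tau\|_{(s)}=1$. By Lemma A.1, for some $s'>n/2$ we have $\|r_k(\eta)\tau^N\|_{(s')}\lesssim1$, uniformly in $N$. Let $U$ be given by (2.2) for the symbol $\tau^N$. For $\varphi\in\mathcal S$,
$$\int\varphi U=\langle T_{\tau^N}(f,\varphi),h\rangle,\qquad\int\varphi R_kU=-\langle T_{r_k(\eta)\tau^N}(f,\varphi),h\rangle.$$
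Theorem 2.2 therefore gives
$$\|U\|_{H^1}\approx\|U\|_1+\sum_k\|R_kU\|_1\lesssim\|f\|_{H^p}\|h\|_{p'}.$$
Since $gU\in L^1$, we may apply $H^1$–$\mathrm{BMO}$ duality in (2.2). Letting $N\to\infty$,
$$|\langle T_\tau(f,g),h\rangle|\lesssim\|f\|_{H^p}\|g\|_{\mathrm{BMO}}\|h\|_{p'}.$$
This settles $p>1$. It also settles $p=1$, because the case $p=2$ shows that $T_\tau(f,g)$ is a function. ∎

Our paraproduct is $\Pi=T_\chi$.

**Proposition 4.2.** *Let $\|\sigma\|_{(s)}<\infty$ and $1\le p<\infty$. Then $m(D)$ is bounded on $H^p$, and it is invertible if $\inf|m|>0$. The operators $T_\sigma$, $T_{\sigma_g}$ and $T_{\sigma_b}$ extend continuously from $H^p\times\mathrm{BMO}^+$ to $\mathcal S'$, and*
$$T_{\sigma_b}(f,g)=\Pi(m(D)f,g),\qquad T_\sigma(f,g)=m(D)f\times g+E_\sigma(f,g),\tag{4.1}$$
*where*
$$\|T_{\sigma_g}(f,g)\|_p+\|E_\sigma(f,g)\|_p\lesssim\|f\|_{H^p}\|g\|_{\mathrm{BMO}}.$$

*Proof.* Integrating the kernel of $\sigma(2^j\cdot)\Psi$ in $z$ and using the Cauchy–Schwarz inequality, we get
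$$\sup_j\|m(2^j\cdot)\Psi(\cdot,0)\|_{W^{s,2}(\mathbb R^n)}\lesssim\|\sigma\|_{(s)}.$$
So $m(D)$ preserves $\mathcal D$, and it is bounded on $H^p$ by the Hörmander and Calderón–Torchinsky theorems [CT]. If $\inf|m|>0$, the same holds for $1/m$. Indeed, for $s>n/2$, smooth functions vanishing at $0$ act by composition on $W^{s,2}$ and preserve bounded sets.

On the support of $\chi\Psi$ we have $|\xi|\approx1$. The displayed bound therefore also gives $\|\sigma_b\|_{(s)}\lesssim\|\sigma\|_{(s)}$. Both $\sigma_g$ and $1-\chi$ vanish at $\eta=0$, so Lemma 4.1 applies to them. For $f\in\mathcal D$, the identities (4.1) hold with
$$E_\sigma(f,g)=T_{\sigma_g}(f,g)-T_{1-\chi}(m(D)f,g).$$
The rest follows by density. ∎

In particular, $\Pi(f,1)=f$. The next lemma follows the atomic splitting of [BIJZ, BGK].

**Lemma 4.3.** *Let $f=\sum\lambda_ja_j$, with atoms $a_j$ on $B_j$ and $\sum|\lambda_j|<\infty$. For $g\in\mathrm{BMO}$,*
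$$\Pi(f,g)=\sum_j\lambda_jg_{B_j}a_j+e\quad\text{in }\mathcal S',\qquad\|e\|_{H^1}\lesssim\|g\|_{\mathrm{BMO}}\sum_j|\lambda_j|.$$

*Proof.* By continuity, it suffices to show that $\|\Pi(a,b)\|_{H^1}\lesssim\|g\|_{\mathrm{BMO}}$ when $a$ is an atom on $B$ and $b=g-g_B$.

The symbol $\chi_k=\chi(\xi,\eta)r_k(\xi+\eta)$ satisfies (1.2), and $\chi_k(\xi,0)=r_k(\xi)$. By (4.1) and (2.1), the functions
$$\Pi(a,b)=ab+E_\chi(a,b),\qquad T_{\chi_k}(a,b)=b\,R_ka+E_{\chi_k}(a,b)$$
have $L^1$ norm $\lesssim\|g\|_{\mathrm{BMO}}$. For $\varphi\in\mathcal S\cap\mathcal D$ we have
$$\langle\Pi(f,b),R_k\varphi\rangle=-\langle T_{\chi_k}(f,b),\varphi\rangle,$$
first for $f\in\mathcal D$ and then for all $f\in H^1$. Thus $T_{\chi_k}(a,b)=R_k\Pi(a,b)$, and the Riesz characterisation of $H^1$ concludes the proof. ∎

**Theorem 4.4.**

*(i) If $\|g\|_{\mathrm{BMO}}\le1$, then $\big\|\mathcal M\Pi(f,g)/(1+|g|)\big\|_1\lesssim\|f\|_{H^1}$.*

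*(ii) Let $G\ge1$ and $\|G\|_{\mathrm{BMO}}\le K$. There is a constant $L=L(n,K)$ such that every $F$ with $\mathcal MF/G\in L^1$ can be written as*
$$F=\Pi(f,G+L),\qquad\|f\|_{H^1}\le C_K\|\mathcal MF/G\|_1.$$

*Proof.* (i) Take an atomic decomposition of $f$. By Lemma 4.3,
$$\mathcal M\Pi(f,g)\le|g|\sum_j|\lambda_j|\mathcal Ma_j+\sum_j|\lambda_j|\,|g-g_{B_j}|\,\mathcal Ma_j+\mathcal Me.$$
Divide by $1+|g|$ and use (2.1).

(ii) Put $g=G+L$. Write $F=\sum\lambda_jG_{B_j}a_j$ as in Lemma 2.1, and set
$$f_0=\sum_j\lambda_j\frac{G_{B_j}}{g_{B_j}}a_j.$$
Lemma 4.3 gives $\Pi(f_0,g)=F-e_0$, with $\|f_0\|_{H^1}+\|e_0\|_{H^1}\le C_K\|\mathcal MF/G\|_1$.

Given $e_k\in H^1$, write $e_k=\sum\mu_ja'_j$, with atoms $a_j'$ on $B_j'$ and $\sum|\mu_j|\lesssim\|e_k\|_{H^1}$. Set $f_{k+1}=\sum\mu_ja_j'/g_{B_j'}$. As $g\ge L$, Lemma 4.3 gives
$$\Pi(f_{k+1},g)=e_k-e_{k+1},\qquad\|f_{k+1}\|_{H^1}+\|e_{k+1}\|_{H^1}\le\frac{C(1+K)}L\|e_k\|_{H^1}.$$
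Choose $L=2C(1+K)$. Then $f=\sum_k f_k$ has the required properties. ∎

## 5. Proof of Theorem 3.2

### 5.1. Parts (i)–(iii)

Normalise $\|g\|_{X_w}=1$ and take $G=1+|g|$, so that $\|G\|_{X_w}\le3$. By (4.1),
$$|T_\sigma(f,g)|/G\le|m(D)f|+|E_\sigma(f,g)|,$$
and Proposition 2.4(ii) gives (i). Part (ii) follows in the same way from Proposition 4.2 and Theorem 4.4(i).

For (iii), let $u\in Y^p_w$, take $G$ from Proposition 2.4(i), and put $g=G+L$. The linear operator
$$f\mapsto T_\sigma(f,g)/g=m(D)f+E_\sigma(f,g)/g$$
differs from the invertible operator $m(D)$ by an operator of norm $O(1/L)$ on $L^p$. For a large $L$ independent of $u$, it is therefore invertible, with uniformly bounded inverse. The preimage $f$ of $u/g$ satisfies $T_\sigma(f,g)=u$ and $\|f\|_p\lesssim\|u\|_{Y^p_w}$.

For $F\in\mathcal H_w$, apply Proposition 2.4(i) to $\mathcal MF$, and then Theorem 4.4(ii). This gives
$$F=\Pi(f,G+L)=T_{\sigma_b}(m(D)^{-1}f,G+L),$$
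with the stated bounds.

### 5.2. Part (iv)

By (iii) and (4.1), an element of $L^1+\mathcal H_w$ is a product plus an integrable function. It remains to absorb that function into the two factors. In Proposition 5.1 and the two lemmas after it, implicit constants depend only on $n$.

**Proposition 5.1.** *Let $w$ be unbounded, $f\in H^1$, $g\in\mathrm{BMO}$ and $u\in L^1$. There are $\tilde f$ and $\tilde g$ with $\|\tilde f\|_{H^1}\lesssim\|u\|_1$, $\|\tilde g\|_{X_w}\lesssim1$ and*
$$(f+\tilde f)\times(g+\tilde g)=f\times g+u.$$

The idea is to bring $g$ down to zero on a very small ball, by a logarithmic perturbation of small $\mathrm{BMO}$ norm. The cancellation required of $\tilde f$ is then placed on that ball, where it does not affect the product.

**Lemma 5.2.** *Let $0<\kappa<1$ and $\varepsilon,L>0$. For every cube $Q$ and every $c\in\mathbb C$ with $|c|\le L$, there are functions $\alpha,\gamma$ supported in $Q$ such that*

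*(a) $\|\alpha\|_{H^1}\lesssim\kappa^{-2}\varepsilon^{-1}|Q|$ and $\|\alpha\|_\infty\le C(n,\kappa,\varepsilon,L)$;*

*(b) $\|\gamma\|_{\mathrm{BMO}}\lesssim\varepsilon$, $\|\gamma\|_1\lesssim\kappa\varepsilon|Q|$ and $\|\gamma\|_\infty\le L+\varepsilon$;*

*(c) $\|\alpha(c+\gamma)-1_Q\|_1\lesssim\kappa|Q|$.*

*Proof.* Suppose that $|c|\le\kappa\varepsilon$. Let $h$ equal $1$ and $-1$ on two halves of $Q$, and $0$ elsewhere. Then $\gamma=-c1_Q+\kappa\varepsilon h$ and $\alpha=h/(\kappa\varepsilon)$ have the stated properties.

Otherwise, put $\Lambda=|c|/(\kappa^2\varepsilon)>1/\kappa$. Let $Q$ have centre $x_Q$ and side $2r$, and let $D=B(x_Q,re^{-\Lambda})$. Define
$$\gamma(x)=-\frac c\Lambda\min\Big\{\Lambda,\log_+\frac r{|x-x_Q|}\Big\},\qquad\alpha=\frac1c\Big(1_Q-\frac{|Q|}{|D|}1_D\Big).$$
Property (b) holds because $|c|/\Lambda=\kappa^2\varepsilon$ and truncations of the logarithm are uniformly in $\mathrm{BMO}$.

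Telescoping through $O(\Lambda)$ concentric balls with doubling radii gives $\|\alpha\|_{H^1}\lesssim\Lambda|Q|/|c|$. Together with $\kappa\varepsilon<|c|\le L$, this proves (a).

Since $c+\gamma=0$ on $D$, we have $\alpha(c+\gamma)-1_Q=\gamma/c$. This has $L^1$ norm $\lesssim|Q|/\Lambda$, which proves (c). ∎

**Lemma 5.3.** *Under the hypotheses of Proposition 5.1, for every $\varepsilon>0$ there are bounded functions $f'$ and $g'$, with $f'$ compactly supported, such that*
$$\|f'\|_{H^1}\lesssim\frac{\|u\|_1}{\varepsilon},\qquad\|g'\|_{X_w}\lesssim\varepsilon,\qquad\|fg'+f'(g+g')-u\|_1\le\tfrac14\|u\|_1.$$

*Proof.* Assume $u\neq0$, and let $\kappa$ be a small dimensional constant, to be fixed at the end. Put $g_1=u/f$ on $\{0<|u|\le\varepsilon|f|\}$ and $g_1=0$ elsewhere. Then $|g_1|\le\varepsilon$ and $u-fg_1=u1_{\{|u|>\varepsilon|f|\}}$.

Let $b=g+g_1$. Choose a bounded set $S\subset\{|u|>\varepsilon|f|\}$ and a number $L$ such that $|u|,|b|<L$ on $S$, and such that $v=u1_S$ satisfies
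$$\|u-fg_1-v\|_1\le\kappa\|u\|_1.\tag{5.1}$$

Let $\mathbb E_N$ denote averaging over the dyadic cubes of side $2^{-N}$, $N\geq0$. Let $\mathcal Q_N$ consist of those cubes for which $|Q\cap S|>|Q|/2$ and $|b_Q|\le L$, and let $\Omega_N$ be their union. The sets $\Omega_N$ lie in a fixed ball, and $1_{\Omega_N}\to1_S$ almost everywhere by Lebesgue's differentiation theorem.

For $Q\in\mathcal Q_N$, take $\alpha^Q,\gamma^Q$ from Lemma 5.2 with $c=b_Q$. Set
$$f'=\sum_{Q\in\mathcal Q_N}v_Q\alpha^Q,\qquad g_2=\sum_{Q\in\mathcal Q_N}\gamma^Q,\qquad g'=g_1+g_2.$$
By (a), $\|f'\|_{H^1}\lesssim\kappa^{-2}\varepsilon^{-1}\|u\|_1$, and $f'$ is bounded uniformly in $N$.

We next estimate $g_2$ in $X_w$. If $r_B\ge2^{-N}$, then (b) gives $|g_2|_B\lesssim\varepsilon$. If $r_B<2^{-N}$, then $B$ meets at most $3^n$ of the cubes, so the mean oscillation of $g_2$ on $B$ is $\lesssim\varepsilon$. For these small balls we also have
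$$|g_2|_B\le L+\varepsilon\le\varepsilon w(2^{-N})\le\varepsilon w(r_B)$$
once $N$ is large, because $w$ is unbounded. Thus $\|g'\|_{X_w}\lesssim\varepsilon$ for all large $N$.

The error to be estimated is
$$fg'+f'(g+g')-u=(fg_1+v-u)+fg_2+\big(f'(b+g_2)-v\big).$$
The first term is controlled by (5.1). For the second, (b) gives
$$\|fg_2\|_1\le(L+\varepsilon)\|f-\mathbb E_Nf\|_1+C\kappa\varepsilon\int_{\Omega_N}|f|.$$
As $N\to\infty$, the right-hand side tends to $C\kappa\varepsilon\int_S|f|\le C\kappa\|u\|_1$.

The third term equals
$$\sum_{Q\in\mathcal Q_N}v_Q\big(\alpha^Q(b_Q+\gamma^Q)-1_Q\big)+f'(b-\mathbb E_Nb)+\big(1_{\Omega_N}\mathbb E_Nv-v\big).$$
By (c), the sum has $L^1$ norm $\lesssim\kappa\|u\|_1$. The middle term tends to $0$ in $L^1$, since $f'$ is uniformly bounded, is supported in a fixed ball, and $\mathbb E_Nb\to b$ in $L^1_{\rm loc}$. The last term tends to $0$ by dominated convergence.

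The total error is at most $C\kappa\|u\|_1+o(1)$. It suffices to fix $\kappa$ small and then take $N$ large. ∎

*Proof of Proposition 5.1.* Start from $(f_0,g_0,u_0)=(f,g,u)$. Apply Lemma 5.3 to $(f_k,g_k,u_k)$ with $\varepsilon=2^{-k}$, and put
$$f_{k+1}=f_k+f',\qquad g_{k+1}=g_k+g',\qquad u_{k+1}=u_k-f_kg'-f'(g_k+g').$$
The three new products are integrable, so $f_k\times g_k+u_k$ is independent of $k$. Moreover,
$$\|u_k\|_1\le4^{-k}\|u\|_1,\qquad\|f_{k+1}-f_k\|_{H^1}\lesssim2^{-k}\|u\|_1,\qquad\|g_{k+1}-g_k\|_{X_w}\lesssim2^{-k}.$$
Let $k\to\infty$ and use the continuity of the product. ∎

We can now prove (iv). Suppose first that $w$ is unbounded, and write $F=u_0+F_0$ with $\|u_0\|_1+\|F_0\|_{\mathcal H_w}\le1$. By §5.1, $F_0=\Pi(f,g)$ with $\|f\|_{H^1}\lesssim1$ and $\|g\|_{X_w}\lesssim1$. By (4.1), $F=f\times g+u$ with $\|u\|_1\lesssim1$, and Proposition 5.1 applies.

If $w$ is bounded, then $L^1+\mathcal H_w=L^1$. Given $F\in L^1$, let $S_k=\{2^{k-1}<|F|\le2^k\}$. The maximal dyadic cubes $Q$ with $|Q\cap S_k|>|Q|/2$ cover $S_k$ up to a null set. For each of them choose $h_{k,Q}$ of mean zero with $|h_{k,Q}|=1_{Q\cap S_k}$. Then $\|h_{k,Q}\|_{H^1}\lesssim|Q|\le2|Q\cap S_k|$.

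The function $f=\sum_{k,Q}2^kh_{k,Q}$ therefore satisfies $\|f\|_{H^1}\lesssim\|F\|_1$ and $|f|\ge|F|$. Take $g=F/f$, with $g=0$ where $f=0$.

### 5.3. Part (v)

The inclusion $Y^p_w\subset J_{\mathrm w}(L^p)$ follows from (iii) and Theorem 3.1, both applied to $\sigma\equiv1$.

For $\mathcal H_w\subset J_{\mathrm w}(H^1)$, Proposition 2.4(i) and Lemma 2.1 reduce matters to proving
$$w(r)\,\|\mathrm w^{-1}(D)a\|_{H^1}\lesssim1$$
for an atom $a$ on a ball of radius $r$. By (2.3), the symbol
$$\mu(\xi)=\frac{w(r)}{\mathrm w(\xi)\,(1+|r\xi|^{-1/2})}$$
satisfies Mikhlin's conditions of every order, uniformly in $r$. Also,
$$w(r)\,\mathrm w^{-1}(D)a=\mu(D)\big(a+r^{-1/2}|D|^{-1/2}a\big).$$
For $1/q=1+1/(2n)$, the Riesz potential $|D|^{-1/2}$ maps $H^q$ to $H^1$, and $\|a\|_{H^q}\lesssim r^{1/2}$. The bound follows.

To prove strictness, take $\varphi\in\mathcal S\setminus\{0\}$ with spectrum in the unit ball. Choose $N_1\geq8$ and $N_{k+1}\ge4N_k$ such that $w(1/(N_k-1))\ge2^k$, and put
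$$F_*=\sum_{k\ge1}k\,e^{iN_kx_1}\varphi(x).\tag{5.2}$$
The Fourier transforms of $\mathrm w^{-1}(D)(e^{iN_kx_1}\varphi)$ and of its Riesz transforms are supported in a ball of radius one. By (2.3), all their derivatives are $O(2^{-k})$. Hence the series converges in $J_{\mathrm w}(H^p)$ for every $1\le p<\infty$.

A dilate of one fixed smooth annular multiplier isolates the $k$-th term of (5.2). Thus $\mathcal MF_*\gtrsim k|\varphi|$ for all $k$. Since $\varphi$ is analytic, $\mathcal MF_*=\infty$ almost everywhere.

On the other hand, elements of $L^1+\mathcal H_w$ have an almost everywhere finite grand maximal function. So does every $u\in Y^p_w$ with $p>1$. Indeed, by Proposition 2.4(i) and the Hölder and John–Nirenberg inequalities, $|u|$ has bounded averages on balls of radius at least one. All three inclusions are therefore strict. ∎

## 6. Applications

### 6.1. Kato–Ponce inequalities

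Let $J^\nu=(1-\Delta)^{\nu/2}$. For $w=w_1$ and $p>1$, the following estimate is known with the larger space $J_{\mathrm w_1}(L^p)$ on the left and $\mathrm{bmo}$ norms on the right. It was proved for $\nu>4n+1$ in [AR1] and for $\nu>0$ in [AR2]. For related commutator estimates, see D. Li [Li].

**Corollary 6.1.** *Let $w$ be a weight, $\nu>0$, $1<p<\infty$ and $f,g\in\mathcal S$. Then*
$$\|J^\nu(fg)\|_{Y^p_w}\lesssim\|J^\nu f\|_{H^p}\|g\|_{X_w}+\|f\|_{H^p}\|J^\nu g\|_{\mathrm{BMO}}.$$
*The same holds for $p=1$ and $f\in\mathcal S\cap H^1$, with $L^1+\mathcal H_w$ on the left.*

*Proof.* Let $\Delta_j=\psi(2^{-j}D)$ be a homogeneous Littlewood–Paley decomposition, and put $b=J^\nu g$. The usual splitting into high–low, low–high and comparable frequencies [GO] gives
$$J^\nu(fg)=T_{\sigma_1}(J^\nu f,g)+T_{\sigma_2}(f,b)+\sum_jk_j*(\Delta_jf\cdot\Theta_jb).$$
Here $\sigma_1,\sigma_2$ satisfy (1.2), and $\sigma_2(\xi,0)=0$. The operator $\Theta_j$ has symbol $\langle2^j\rangle^\nu\langle\eta\rangle^{-\nu}\sum_{|l-j|\le2}\psi(2^{-l}\eta)$. Finally, $\widehat{k_j}(\zeta)=\langle2^j\rangle^{-\nu}\langle\zeta\rangle^\nu\phi(2^{-j}\zeta)$, where $\phi\in C_c^\infty$ is even and equals $1$ on a large ball.

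Theorem 3.2 and Lemma 4.1 handle the first two terms. For the third, we have $|k_j(x)|\lesssim2^{jn}(1+2^j|x|)^{-n-\nu}$, by [GO, Lemma 2] for $j\ge0$ and by uniform smoothness for $j<0$. Hence $|k_j*h(y)|\lesssim Mh(x)$ when $|x-y|<2^{-j}$.

Moreover, $\sum_j|\Theta_jb|^2dx\,\delta_{2^{-j}}(dt)$ is a Carleson measure of norm $\lesssim\|b\|^2_{\mathrm{BMO}}$. Tent space duality [CMS, Theorem 1] then gives
$$\sum_j\int|\Delta_jf|\,|k_j*h|\,|\Theta_jb|\lesssim\|b\|_{\mathrm{BMO}}\int Mh(x)\Big(\sum_j2^{jn}\int_{B(x,2^{-j})}|\Delta_jf|^2\Big)^{1/2}dx.$$
The right-hand side is $\lesssim\|b\|_{\mathrm{BMO}}\|h\|_{p'}\|f\|_{H^p}$, so the third term has the required bound in $L^p$. ∎

### 6.2. Product of functions

The space $H^{\log}$ consists of the distributions $F$ with $\int\theta(x,\mathcal MF)\,dx<\infty$, where
$$\theta(x,t)=\frac t{\log(e+|x|)+\log(e+t)}.$$
It carries the Luxemburg quasi-norm. The next result replaces the infinite sums of [BFGK], and the sums of two products for $n=1$, by a single product.

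**Corollary 6.2.** *For every $n\ge1$,*
$$\{f\times g:f\in H^1,\ g\in\mathrm{BMO}\}=L^1+H^{\log},$$
*and $\|F\|_{L^1+H^{\log}}\approx\inf\{\|f\|_{H^1}\|g\|_{\mathrm{BMO}^+}:F=f\times g\}$.*

*Proof.* By [BGK, Theorem 1.1], the product is bounded from $H^1\times\mathrm{BMO}^+$ to $L^1+H^{\log}$.

Conversely, let $F=u_0+F_0$ with $\|u_0\|_1+\|F_0\|_{H^{\log}}\le1$, and put $V=\mathcal MF_0$. Since
$$V^{1/2}\le1+C\log(e+|x|)\,\theta(x,V),$$
the averages of $V^{1/2}$ on $B(0,R)$, $R\ge1$, are bounded by a constant. By [CR] and the weak type $(1,1)$ of $M$, the function
$$G=\log(e+|x|)+\log\big(e+M(V^{1/2})\big)$$
has $\|G\|_{\mathrm{BMO}^+}\lesssim1$. Also, $V/G\le2\theta(x,V)$.

Theorem 4.4(ii) and (4.1) now give $F=f\times(G+L)+u$, with $\|f\|_{H^1}+\|u\|_1\lesssim1$. Apply Proposition 5.1 with $w=w_1$. ∎

Arias and Rodríguez-López [AR1, §6.2] ask how $J_{\mathrm w_1}(H^1)$ compares with $H^{\log}$. We can now answer this.

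**Corollary 6.3.** *Neither of $J_{\mathrm w_1}(H^1)$ and $H^{\log}$ contains the other. Both contain $H^\Phi_*$ strictly.*

*Proof.* We have $H^\Phi_*\subset J_{\mathrm w_1}(H^1)$ by Theorem 3.2(v), and the inclusion $H_*^\Phi\subset H^{\log}$ is recorded in [ZYY]. The distribution (5.2), with $w=w_1$, lies in $J_{\mathrm w_1}(H^1)\setminus H^{\log}$.

For the other direction, let $a\neq0$ be a smooth real atom on the unit ball. Put $x_k=(e^{k^3},0,\dots,0)$ and $g=\log(e+|x|)$, and define
$$F=\sum_{k\geq1}k^{-2}g_{B(x_k,1)}\,a(\cdot-x_k).$$
By (2.1), $\mathcal MF/g\in L^1$, so $F\in H^{\log}$. However, $\langle F,a(\cdot-x_k)\rangle\approx k$. An element of $J_{\mathrm w_1}(H^1)$ has bounded pairings with the translates of a fixed Schwartz function, so $F\notin J_{\mathrm w_1}(H^1)$. ∎

## Appendix: multiplication by the Riesz symbols

The following lemma is a product-space variant of the argument in [MST, §5.1].

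**Lemma A.1.** *Let $n/2<s'<\min\{s,n/2+1\}$. If $F\in W^{(s,s)}$ vanishes on $\{\eta=0\}$, then*
$$\|r_k(\eta)F\|_{W^{(s',s')}}\lesssim\|F\|_{W^{(s,s)}}.$$

*Proof.* Normalise $\|F\|_{W^{(s,s)}}=1$. Regard $K(z)=\check F(\cdot,z)$ as a function with values in the Hilbert space $\mathcal E=L^2(\langle y\rangle^{2s}dy)$. The hypothesis means that $\int K=0$. With $B_l=B(0,2^l)$, the Cauchy–Schwarz inequality gives
$$\Big\|\int_{B_l}K\Big\|_{\mathcal E}=\Big\|\int_{B_l^c}K\Big\|_{\mathcal E}\lesssim2^{-l(s-n/2)}.$$

Let $P_l=(K-K_{B_l})1_{B_l}$ for $l\ge0$, let $P_{-1}=0$, and put $b_l=P_l-P_{l-1}$. Then $K=\sum_{l\ge0}b_l$ in $L^2(\mathcal E)$. Each $b_l$ is supported in $B_l$, has mean zero, and satisfies $\|b_l\|_{L^2(\mathcal E)}\lesssim2^{-ls}$.

On $2B_l$ we use the $L^2$ boundedness of $R_k$. Outside $2B_l$, cancellation gives
$$\|R_kb_l(z)\|_{\mathcal E}\lesssim2^{l(1+n/2)}|z|^{-n-1}\|b_l\|_{L^2(\mathcal E)}.$$
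Since $s'<n/2+1$, these two bounds yield $\|\langle z\rangle^{s'}R_kb_l\|_{L^2(\mathcal E)}\lesssim2^{-l(s-s')}$. Summing over $l$ finishes the proof. ∎

## References

[AR1] S. Arias, S. Rodríguez-López, *Some endpoint estimates for bilinear Coifman–Meyer multipliers*, arXiv:2005.11771.

[AR2] S. Arias, S. Rodríguez-López, *Endpoint estimates for bilinear pseudodifferential operators with symbol in $BS^m_{1,1}$*, arXiv:2110.11820.

[BFGK] A. Bonami, J. Feuto, S. Grellier, L. D. Ky, *Atomic decomposition and weak factorization in generalized Hardy spaces of closed forms*, arXiv:1601.03856.

[BGK] A. Bonami, S. Grellier, L. D. Ky, *Paraproducts and products of functions in $BMO(\mathbb R^n)$ and $H^1(\mathbb R^n)$ through wavelets*, J. Math. Pures Appl. 97 (2012).

[BIJZ] A. Bonami, T. Iwaniec, P. Jones, M. Zinsmeister, *On the product of functions in BMO and $H^1$*, Ann. Inst. Fourier 57 (2007).

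[BK] A. Bonami, L. D. Ky, *Factorization of some Hardy-type spaces of holomorphic functions*, C. R. Math. Acad. Sci. Paris 352 (2014).

[CKY] J. Cao, L. D. Ky, D. Yang, *Bilinear decompositions of products of local Hardy and Lipschitz or BMO spaces through wavelets*, Commun. Contemp. Math. 20 (2018).

[CM] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).

[CMS] R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).

[CR] R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980).

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

[CT] A. P. Calderón, A. Torchinsky, *Parabolic maximal functions associated with a distribution, II*, Adv. Math. 24 (1977).

[GO] L. Grafakos, S. Oh, *The Kato–Ponce inequality*, Comm. Partial Differential Equations 39 (2014).

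[GT] L. Grafakos, R. Torres, *Multilinear Calderón–Zygmund theory*, Adv. Math. 165 (2002).

[Ky] L. D. Ky, *New Hardy spaces of Musielak–Orlicz type and boundedness of sublinear operators*, Integral Equations Operator Theory 78 (2014).

[Li] D. Li, *On Kato–Ponce and fractional Leibniz*, Rev. Mat. Iberoam. 35 (2019).

[MST] A. Miyachi, N. Shida, N. Tomita, *Limited smoothness conditions with mixed norms for bilinear Fourier multipliers*, arXiv:1912.06233.

[MT] A. Miyachi, N. Tomita, *Minimal smoothness conditions for bilinear Fourier multipliers*, Rev. Mat. Iberoam. 29 (2013), 495–530.

[O] *Optimal bilinear decomposition of $H^\varphi(\mathbb R^n)\times\mathrm{BMO}_\varphi(\mathbb R^n)$ with critical upper type index $I(\varphi)=1$*, arXiv:2612.12744.

[RS] S. Rodríguez-López, W. Staubach, *Some endpoint estimates for bilinear paraproducts and applications*, arXiv:1406.1663.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

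[ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.

[ZYY] Y. Zhang, D. Yang, W. Yuan, *Bilinear decomposition and divergence-curl estimates on products related to local Hardy spaces and their dual spaces*, arXiv:2007.02335.
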